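# Exact current and charge distributions of hierarchical quantum Hall liquids in a Hall bar of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective Chern-Simons theory of a quantum Hall liquid with edges and Coulomb interaction is solved for an arbitrary $K$ matrix and arbitrary positive Maxwell couplings. All steady states are obtained, in closed form for a half-plane and as a series of explicit integrals for a Hall bar. The series converges geometrically for every width and every interaction strength. It is proved that the density is bounded and has an $x\ln x$ term at an edge. For generic couplings, no steady mode of an $m$-component liquid is exponentially localized: the half-plane has a basis of modes with $l$ nodes and tails $x^{-l-2}$, $l=0,\dots,m-1$. At long wavelengths each edge has exactly $m$ branches below the gap. Thus the number of modes agrees with the edge picture, but even the neutral modes extend into the bulk.

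## I. INTRODUCTION

We determine how charge and current are distributed across a fractional quantum Hall (FQH) liquid with edges. The results are exact statements about the quadratic Chern-Simons theory with Maxwell terms and unscreened Coulomb interaction.

In the edge picture of Wen [1], an $m$-component liquid has $m$ chiral branches confined to each edge. Nagaosa and Kohmoto [2] kept the bulk action instead, and required that no current cross the boundary.

Shiraishi and Kohmoto [3] applied this theory to Jain liquids whose components have equal couplings. They solved the half-plane problem, extending the work of Thouless on the integer effect [4]. They concluded that there is a single mode and that it is not exponentially localized. For a Hall bar they excluded power and simple logarithmic divergences, and computed the first order in the Coulomb coupling.

The one-component Hall bar has also been treated numerically [5] and, in the Ginzburg-Landau theory, by approximately joining two single-edge solutions [6]. Further Wiener-Hopf solutions for a single edge cover a different bulk response [7], one-component edge waves [8], and two components whose difference decouples in the bulk [9].

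For hierarchical liquids, charged and neutral branches were derived in Refs. [10,11]. The power-law tail of the charged mode is known [6,10]. Reference [10] noted that neutral modes carry a local charge density, and argued that it decays faster than any power. To our knowledge, no exact solution has been given for a finite width, or for components that do not decouple.

Sections II and III introduce the liquids and the field theory. They define an integer $r$, which is $1$ for the couplings of Ref. [3] and $m$ for generic couplings. In Sec. IV we prove that every steady state is bounded, and we solve two geometries.

(i) For the half-plane (subsection A), all steady states are given by explicit integrals. Exactly $r$ independent modes carry electric density, with tails $x^{-2},x^{-3},\dots,x^{-r-1}$. *The single mode of Ref. [3] is the case $r=1$. Generically all $m$ modes, including the neutral ones, have power-law tails.*

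(ii) For the Hall bar (subsection B), all steady states are given by a series of reflections between the edges. Its rate of convergence is bounded independently of the width, and no coupling has to be small.

In Sec. V we count the propagating waves, bound their frequencies, and show that the steady states of the half-plane are their long-wave limits.

## II. HIERARCHICAL HALL LIQUIDS

An Abelian Hall liquid is specified by an invertible symmetric $m\times m$ matrix $K$ and a charge vector $q\neq0$ [1]. Its filling factor is
$$\nu=q^TK^{-1}q .$$
We allow $K$ to be indefinite, as it is for $\nu=2/3$.

The Jain liquids [12] have $q=(1,\dots,1)^T$ and $K=1+p\,qq^T$ with $p$ even, so that $\nu=m/(mp+1)$. Their components are the filled Landau levels of composite fermions. The matrix $K$ is invariant under permutations of these levels. Their inertia and compressibility need not be, and we do not assume that they are.

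## III. EFFECTIVE FIELD THEORY

Collect the currents $J_I^\mu=\varepsilon^{\mu\nu\lambda}\partial_\nu a_{I\lambda}/2\pi$ into $m$-component vectors $\rho=J^0$, $J^x$ and $J^y$. The Lagrangian density is
$$
\mathcal L=\frac12\sum_{I,J}K_{IJ}\,a_{I\lambda}J_J^\lambda-\sum_Iq_IA_\lambda J_I^\lambda+\frac12\left(J^{xT}MJ^x+J^{yT}MJ^y-\rho^TU\rho\right).\tag{3.1}
$$
Here $M$ and $U$ are arbitrary positive definite symmetric matrices (compare Refs. [2,13]). Reference [3] treats the Jain liquid with $M=(16\pi^2/g)1$ and $U=c^2M$. We call this the *symmetric model*.

The electric density is $n=q^T\rho$, and the electric current along the edge is $j=q^TJ^y$. Put $\mathcal K=2\pi K$, and let $\mu=U\rho+qA_0$ be the electrochemical potential. With an electrostatic field, the equations of motion are
$$
\begin{aligned}
M\partial_tJ^x+\mathcal KJ^y&=-\partial_x\mu,\\
M\partial_tJ^y-\mathcal KJ^x&=-\partial_y\mu,\\
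M(\partial_xJ^y-\partial_yJ^x)+\mathcal K\rho&=0,
\end{aligned}\tag{3.2}
$$
together with the continuity equation. The sample is infinite in $y$ and occupies $x\in S=(0,L)$, where $L=\infty$ is the half-plane. At the edges we impose $J^x=0$ [2].

Define the positive definite matrix $G=\mathcal KM^{-1}\mathcal K$, and choose a basis with
$$Ge_a=\tilde\kappa_a^2\,Ue_a,\qquad e_a^TUe_b=\delta_{ab},\qquad \tilde\kappa_a>0 .$$
Let $\kappa_1<\dots<\kappa_r$ be the distinct values among those $\tilde\kappa_a$ for which $q^Te_a\ne0$. The vectors $Ue_a$ are eigenvectors of $UG^{-1}$ with eigenvalues $\tilde\kappa_a^{-2}$, and $q=\sum_a(q^Te_a)Ue_a$. Therefore
$$
r=\dim\operatorname{span}\{q,\;UG^{-1}q,\;\dots,\;(UG^{-1})^{m-1}q\}.\tag{3.3}
$$
This is Kalman's rank from control theory.

For any $K$, $q$ and $M$, we have $r=m$ except when $U$ lies in a proper algebraic set. Indeed, the determinant of the vectors in (3.3) is a polynomial in $U$. It is nonzero when $G^{-1/2}q$ is a cyclic vector of $G^{-1/2}UG^{-1/2}$, and the latter can be any positive definite matrix.

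As an example, give the components of the symmetric model separate velocities, so that $U\propto\operatorname{diag}(c_I^2)$. Then $G^{-1}$ is a combination of $1$ and $qq^T$, and $q$ is one of its eigenvectors. The space in (3.3) is therefore spanned by $q,Uq,U^2q,\dots$, and $r$ is the number of distinct $c_I$. At $\nu=2/5$, any difference between the two velocities gives $r=2$.

## IV. CHARGE AND CURRENT DISTRIBUTION

For fields independent of $t$ and $y$, (3.2) gives $J^x=0$, $J^y=-\mathcal K^{-1}\mu'$ and $\mu''=G\rho$. Thus, on $S$,
$$
G\rho-U\rho''=qA_0'',\qquad A_0(x)=-\xi\int_S\ln|x-x'|\,n(x')\,dx',\tag{4.1}
$$
where $\xi>0$ is the Coulomb coupling.

By a *steady state* we mean a distributional solution with $\int_S|\rho|\ln(2+x)\,dx<\infty$. This allows any integrable divergence at the edges. We extend $\rho$ by zero outside $S$ and write
$$\hat v(s)=\int e^{-sx}v(x)\,dx,$$
so that $s=ik$ gives the Fourier transform. The unit of length is fixed, and $C$ denotes constants.

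The transform of $A_0''$ is $-\pi\xi|k|\hat n$. Hence (4.1) says that, on $S$,
$$
\rho=\rho_{\rm ind}+e,\qquad \hat\rho_{\rm ind}=-\pi\xi|k|(G+k^2U)^{-1}q\,\hat n,\qquad Ge=Ue''.\tag{4.2}
$$
Since $\hat n$ is bounded, $\rho_{\rm ind}\in L^2$. The function $e$ is a combination of the $e_a\exp(\pm\tilde\kappa_ax)$. On the half-plane it belongs to $L^1+L^2$, so it contains only decaying terms.

It follows that $n\in L^2$, and a second use of (4.2) puts $\rho$ in the Sobolev space $H^1(S)$. In particular, $\rho$ is bounded and Hölder continuous up to the edges.

Subtracting a step of height $n(0)$ from $n$ leaves a function that is Hölder continuous across $x=0$, so its Hilbert transform is bounded there. Thus $A_0'=-\xi n(0)\ln x+O(1)$. Also $U\rho'=\mu'-qA_0'$, and $\mu'$ is continuously differentiable because $\mu''=G\rho$. Integrating, we obtain

**Proposition I.** *In every steady state the densities are bounded and the currents are continuously differentiable up to the edges. As $x\to0$,*
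$$
\rho(x)=\rho(0)+\xi\,n(0)\,U^{-1}q\;x\ln x+O(x).\tag{4.3}
$$

The linear edge law of Ref. [3] therefore acquires a logarithm.

We now reduce the matrix problem to a scalar one. Define the dielectric function
$$
\epsilon(z)=1+\pi\xi z\,q^T(G+z^2U)^{-1}q=1+\sum_{i=1}^r\frac{b_iz}{z^2+\kappa_i^2},\qquad b_i>0,
$$
and let $\epsilon(|D|)$ denote multiplication by $\epsilon(|k|)$ in Fourier space. Multiplying (4.2) by $q^T$ gives
$$
\epsilon(|D|)\,n=q^Te\quad\text{on }S.\tag{4.4}
$$
The right side is a combination of the $\exp(\pm\kappa_ix)$. It determines $n$ uniquely, since a vanishing right side implies $\int\epsilon(|k|)|\hat n|^2dk=0$.

We call a steady state *dark* if $n\equiv0$. By (4.2), the dark states are the exponential solutions $e$ with $q^Te\equiv0$. Their number is $m-r$ on the half-plane and $2(m-r)$ on the bar. It remains to construct one steady state for each right side of (4.4).

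Put $\epsilon_*=\max_{k\ge0}\epsilon(k)$, and introduce the Wiener-Hopf factor
$$
F(s)=\exp\left[\frac s\pi\int_0^\infty\frac{\ln\epsilon(k)}{k^2+s^2}\,dk\right],\qquad \operatorname{Re}s>0 .\tag{4.5}
$$
The function $\ln|F|$ is the Poisson integral of $\frac12\ln\epsilon(|k|)$. Therefore
$$1\le|F|\le\sqrt{\epsilon_*},\qquad F(ik)F(-ik)=\epsilon(|k|),\qquad F(0+)=1 .$$
We also need the rational functions
$$
\chi(s)=\pi\xi s\,q^T(G-s^2U)^{-1}q=\sum_{i=1}^r\frac{b_is}{\kappa_i^2-s^2},\qquad w(s)=\frac{\chi(s)}{\pi[1+\chi(s)^2]} .
$$
The weight $w$ vanishes at each $\kappa_i$ and obeys $|w|\le Cs/(1+s^2)$ for $s>0$. Near zero, $w\simeq\lambda_2s/\pi$ with
$$\lambda_2=\pi\xi\,q^TG^{-1}q .$$
In the symmetric model $\epsilon(z)=1+\lambda_2z/(1+\lambda_1^2z^2)$, and $\lambda_1,\lambda_2$ are the two lengths of Ref. [3].

Let $\mathcal H$ be the Hardy space of transforms of $L^2(0,\infty)$ (Theorem I in the Appendix). Let $\mathcal R$ be the span of the $r$ functions $1/(\kappa_i-s)$. Take $h\in\mathcal R+\mathcal H$, real for $s>0$, whose component in $\mathcal R$ is $f=\sum_i\alpha_i/(\kappa_i-s)$. Define $u\in L^2(\mathbb R)$ by
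$$
\hat u(s)=h(-s)/F(s),\qquad s=ik.\tag{4.6}
$$
Then $\epsilon(|k|)\hat u(s)=(Fh)(-s)$. Since $Fh-\sum_i\alpha_iF(\kappa_i)/(\kappa_i-s)$ belongs to $\mathcal H$, we have
$$
\epsilon(|D|)\,u=\sum_i\alpha_iF(\kappa_i)\,e^{-\kappa_ix}\qquad(x>0).\tag{4.7}
$$

Next we write $u$ and its electric field $\mathcal E=\xi\,{\rm p.v.}\!\int u(x')\,dx'/(x-x')$ as real integrals. For $\operatorname{Re}z>0$, each $z/(z^2+\kappa_i^2)$ has positive real part, so $|\epsilon(z)|\ge1$. Hence
$$1/\epsilon(\mp is)=1/[1\mp i\chi(s)]$$
is bounded in the quadrant $\operatorname{Re}s\ge0$, $\pm\operatorname{Im}s\ge0$. It also vanishes at each $\kappa_i$.

Change $k$ to $-k$ in the inverse transforms and apply Theorem III to $v=Fh$. We take $a_\pm=1/(1\mp i\chi)$ for $u$, and $a_\pm=\pm i\pi\xi/(1\mp i\chi)$ for $\mathcal E$. For $x>0$ this gives
$$
u(x)=\int_0^\infty wFh\,e^{-sx}ds,\qquad \mathcal E(x)=\xi\int_0^\infty\frac{Fh}{1+\chi^2}\,e^{-sx}ds.\tag{4.8}
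$$
Now define
$$
\begin{aligned}
\rho_h(x)&=\xi\int_0^\infty s\,(G-s^2U)^{-1}q\;\frac{F(s)h(s)}{1+\chi(s)^2}\,e^{-sx}ds,\\
J_h(x)&=\xi\,\mathcal K^{-1}G\int_0^\infty(G-s^2U)^{-1}q\;\frac{F(s)h(s)}{1+\chi(s)^2}\,e^{-sx}ds .
\end{aligned}\tag{4.9}
$$
The double zeros of $1/(1+\chi^2)$ cancel the poles at the $\kappa_i$. Differentiation under the integral shows that, for $x>0$,
$$
q^T\rho_h=u,\qquad G\rho_h-U\rho_h''=-q\,\mathcal E',\qquad \mathcal KJ_h=q\,\mathcal E-U\rho_h' .\tag{4.10}
$$
These are the steady-state equations, except that $u$ may have charge outside the sample. In each geometry we choose $h$ to remove that charge.

### A. Half-plane

Take $h\in\mathcal R$. Then $h(-s)/F(s)\in\mathcal H$, so $u$ vanishes for $x<0$. Moreover $\rho_h=O(x^{-2})$ at infinity, by (4.9). Thus $\rho_h$ is a steady state with current $J_h$. By (4.7), every decaying right side of (4.4) occurs exactly once.

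A convenient basis of $\mathcal R$, with its electric densities, is
$$
f_l(s)=\frac{s^l}{\prod_{i=1}^r(1-s/\kappa_i)},\qquad \psi_l(x)=\int_0^\infty wFf_l\,e^{-sx}ds,\qquad 0\le l<r .\tag{4.11}
$$
The weight $wFf_l$ is bounded by $Cs^{l+1}$ and is asymptotic to $\lambda_2s^{l+1}/\pi$ at zero. Rescaling $s$ by $1/x$ and using dominated convergence, we find as $x\to\infty$
$$
x^{l+2}\psi_l(x)\to\frac{(l+1)!\,\lambda_2}{\pi},\qquad x^{l+1}q^TJ_{f_l}(x)\to\frac{l!\,\nu\xi}{2\pi}.\tag{4.12}
$$

From (4.6), $\int_0^\infty\psi_0\,dx=1$. For $l\le r-2$ we have $\psi_{l+1}=-\psi_l'$ and $\psi_l(0)=\lim_{s\to\infty}s\hat\psi_l(s)=0$. Integration by parts then gives
$$
\int_0^\infty x^i\psi_l\,dx=l!\,\delta_{il}\qquad(0\le i\le l).
$$
So $\psi_0$ carries charge, $\psi_1$ is a dipole, and so on.

Finally we count the nodes. The function $\chi(s)/s$ increases between its poles. It is positive below $\kappa_1$ and negative above $\kappa_r$, so it has exactly $r-1$ positive zeros. At each $\kappa_i$ both $w$ and $f_l$ change sign. Hence $wFf_l$ changes sign exactly $r-1$ times.

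By Theorem II, $\psi_{r-1}$ has at most $r-1$ zeros in $x>0$, counted with multiplicity. For $l\le r-2$, $\psi_l$ vanishes at $0$ and at $\infty$. Rolle's theorem then gives $\psi_{l+1}$ at least one more zero than $\psi_l$, whether or not multiplicities are counted. Thus $\psi_l$ has at least $l$ distinct zeros, and at most $l$ with multiplicity. We have proved

**Proposition II.** *The steady states of the half-plane form a space of dimension $m$, spanned by $m-r$ dark states and $\rho_{f_0},\dots,\rho_{f_{r-1}}$. The density $\psi_l$ has exactly $l$ zeros in $x>0$, all simple. Every state that is not dark has a first nonzero moment $Q_l=\int x^ln\,dx$, with $l<r$, and*
$$
n(x)=\frac{(l+1)\lambda_2Q_l}{\pi x^{l+2}}+o(x^{-l-2}),\qquad j(x)=\frac{\nu\xi Q_l}{2\pi x^{l+1}}+o(x^{-l-1}).\tag{4.13}
$$
*If $r=m$, no nonzero steady state is exponentially localized.*

In this theory, therefore, zero total charge does not imply rapid decay. At $\nu=2/5$ with $c_1\ne c_2$, the neutral mode has a nonzero dipole moment, a density tail $x^{-3}$ and a current tail $x^{-2}$.

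### B. Hall bar

The problem is invariant under $x\to L-x$. We therefore look for states of parity $\sigma=\pm1$ in the form
$$
n(x)=u(x)+\sigma u(L-x).
$$
By (4.7), $n$ satisfies (4.4) with right side
$$\sum_i\alpha_iF(\kappa_i)\left[e^{-\kappa_ix}+\sigma e^{-\kappa_i(L-x)}\right].$$
This is the general right side of parity $\sigma$.

We must make $n$ vanish for $x<0$; by symmetry it then vanishes for $x>L$. The condition is $F\hat n\in\mathcal H$, where
$$
F(s)\hat n(s)=h(-s)+\sigma\Phi(s)h(s),\qquad \Phi(s)=e^{-sL}\frac{F(s)}{F(-s)}=\frac{e^{-sL}F(s)^2}{\epsilon(|k|)} .
$$
Let $\Pi$ be the orthogonal projection onto $\mathcal H$, and put $\Gamma h=\Pi[(\Phi h)(-s)]$. The condition says that $\Pi$ annihilates $(F\hat n)(-s)$. Since $\Pi h=h-f$, it becomes
$$
h=f-\sigma\Gamma h.\tag{4.14}
$$
The Cauchy formula in Theorem I, followed by Theorem III, gives for $s>0$
$$
(\Gamma h)(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\Phi(ik)h(ik)}{s+ik}\,dk=\int_0^\infty\frac{w(s')F(s')^2e^{-s'L}}{s+s'}\,h(s')\,ds'.\tag{4.15}
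$$
Reductions of this type are classical in diffraction theory [14]. To prove convergence at every width, we use an argument in the manner of Helson and Szegő [15].

Since $|\Phi|=1$, we have $\|\Gamma f\|\le\|f\|$ in $L^2(i\mathbb R)$. If $h\in\mathcal H$, then $e^{-sL}F^2h\in\mathcal H$, and $\Pi$ annihilates its reflection. On $\mathcal H$ we may therefore replace $\Phi$ by
$$
\Phi-\frac{2e^{-sL}F^2}{1+\epsilon_*}=\Phi\left(1-\frac{2\epsilon(|k|)}{1+\epsilon_*}\right).
$$
Because $1\le\epsilon\le\epsilon_*$, this yields
$$
\|\Gamma h\|\le\theta\|h\|\quad(h\in\mathcal H),\qquad \theta=\frac{\epsilon_*-1}{\epsilon_*+1}<1.\tag{4.16}
$$

The range of $\Gamma$ lies in $\mathcal H$, so (4.14) is solved by iteration. The remainder after the term $\Gamma^if$ has norm at most $\theta^i\|f\|/(1-\theta)$. The factors multiplying $h\,e^{-sx}$ in (4.9) are square integrable on $(0,\infty)$ and independent of $L$. The Schwarz inequality and Theorem I then turn this into a uniform bound on the error in the density and current. Thus we have

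**Proposition III.** *For every finite width the steady states form a space of dimension $2m$. It is spanned by $2(m-r)$ dark states and by*
$$
\rho(x)=\rho_h(x)+\sigma\rho_h(L-x),\qquad J^y(x)=J_h(x)-\sigma J_h(L-x),
$$
$$
h=\sum_{i=0}^\infty(-\sigma\Gamma)^if_l,\qquad \sigma=\pm1,\quad 0\le l<r.\tag{4.17}
$$
*Truncating the series after the term $\Gamma^if_l$ changes $\rho$ and $J^y$ by at most $C\theta^i$, with $C$ independent of $x$ and $L$.*

In the symmetric model $\theta=\lambda_2/(4\lambda_1+\lambda_2)$. So (4.17) solves the Hall bar of Ref. [3] for all $\lambda_1,\lambda_2>0$.

For a wide bar the convergence is faster. Put $[h]=\sup_{s>0}(1+sL)|h(s)|$. Since $(1+sL)/(s+s')\le(1+s'L)/s'$, (4.15) gives
$$
[\Gamma h]\le\int_0^\infty\frac{|w|F^2}{s}\,(1+sL)\,|h|\,e^{-sL}ds .
$$
Hence $[\Gamma h]\le C[h]/L$ and $[\Gamma f_l]\le CL^{-l-1}$. For large $L$ the sum (4.17) therefore satisfies $|h-f_l|\le CL^{-l-1}/(1+sL)$. Inserting this in (4.8), we obtain, throughout the bar,
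$$
\left|n(x)-\psi_l(x)-\sigma\psi_l(L-x)\right|\le\frac{C}{L^{l+2}(1+d)},\qquad d=\min(x,L-x).
$$
By (4.9), the corresponding error in the current is at most $CL^{-l-1}/d$. Together with (4.12), these bounds give the bulk profiles at $x=\zeta L$, for fixed $0<\zeta<1$ and $L\to\infty$:
$$
\begin{aligned}
L^{l+2}\,n&\to\frac{(l+1)!\,\lambda_2}{\pi}\left[\zeta^{-l-2}+\sigma(1-\zeta)^{-l-2}\right],\\
L^{l+1}\,j&\to\frac{l!\,\nu\xi}{2\pi}\left[\zeta^{-l-1}-\sigma(1-\zeta)^{-l-1}\right].
\end{aligned}\tag{4.18}
$$

The Hall voltage selects one state in the $m$-dimensional space of odd states. To see this, suppose that an odd state has $\mu(0)=0$. Then $\mu(L)=0$, and $\mu''=G\rho$ implies
$$
\int_S\left(\rho^TU\rho+nA_0+\mu'^TG^{-1}\mu'\right)dx=0 .
$$
An odd state has zero total charge, so $\int nA_0\,dx=\frac\xi2\int|\hat n|^2dk/|k|\ge0$. Hence $\rho=0$.

There is consequently exactly one odd state with $\mu(0)=-\mu(L)=qV_H/2$. Its total current is $q^T\mathcal K^{-1}[\mu(0)-\mu(L)]=\nu V_H/2\pi$, the quantized value of Ref. [2].

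## V. EDGE WAVES

Orgad and Levit constructed long edge waves approximately from static solutions [6]; see also Ref. [11]. We now prove this relation in the present theory, and show that there are no further waves of nonzero frequency below the gap.

Take fields proportional to $e^{i(\beta y-\omega t)}$ and square integrable in $x$, with $\beta\ne0$. Then $\mu=W\rho$, where
$$
W\rho=U\rho+\xi q\int_SK_0(|\beta||x-x'|)\,n(x')\,dx' .
$$
The Bessel kernel has transform $\pi/\sqrt{k^2+\beta^2}$. So $W$ is bounded on $L^2(S)$ and $W\ge U$.

The bulk gap $\Delta$ is the smallest $|\omega|$ with $\det(\mathcal K-\omega M)=0$. We consider $0<|\omega|<\Delta$.

Write $J^x=iX$, $J^y=Y$ and $D_\pm=\partial_x\pm\beta$. The first two equations of (3.2) and the continuity equation become
$$
X\mp Y=\pm(\mathcal K\mp\omega M)^{-1}D_\pm\mu,\qquad \omega\rho=X'+\beta Y .
$$
The third equation of (3.2) follows from these because $\omega\neq0$. The coefficients are real, so we work with real functions.

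Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(S)$. The continuity equation, together with $X=0$ at the edges, is equivalent to $B_\omega(\phi,\mu)=0$ for all $\phi\in H^1(S)$, where
$$
B_\omega(\phi,\mu)=\omega\langle\phi,W^{-1}\mu\rangle+\frac12\sum_\pm\pm\left\langle D_\pm\phi,(\mathcal K\mp\omega M)^{-1}D_\pm\mu\right\rangle .
$$
Differentiating in $\omega$ shows that $B_\omega(\mu,\mu)$ is strictly increasing for $\mu\ne0$.

We separate a boundary term by using $\pm(\mathcal K\mp\omega M)^{-1}=\pm\mathcal K^{-1}+\omega(G\mp\omega\mathcal K)^{-1}$. This gives
$$
\begin{aligned}
B_\omega(\phi,\mu)&=\omega E_\omega(\phi,\mu)-\beta\,\phi_\partial^T\Theta\,\mu_\partial,\\
E_\omega(\phi,\mu)&=\langle\phi,W^{-1}\mu\rangle+\frac12\sum_\pm\left\langle D_\pm\phi,(G\mp\omega\mathcal K)^{-1}D_\pm\mu\right\rangle .
\end{aligned}\tag{5.1}
$$
For the half-plane, $\mu_\partial=\mu(0)$ and $\Theta=\mathcal K^{-1}$. For the bar, $\mu_\partial=(\mu(0),\mu(L))$ and $\Theta=\mathcal K^{-1}\oplus(-\mathcal K^{-1})$.

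Simultaneous diagonalization of $\mathcal K$ and $M$ gives $\pm\mathcal K\le G/\Delta$. Hence, as quadratic forms,
$$
\frac{E_0}{1+|\omega|/\Delta}\le E_\omega\le\frac{E_0}{1-|\omega|/\Delta}.\tag{5.2}
$$
The norm $\|\mu\|_E=E_0(\mu,\mu)^{1/2}$ is equivalent to the $H^1$ norm. Define the positive definite matrix $V=V(\beta)$ by
$$a^TV^{-1}a=\min_{\mu_\partial=a}\|\mu\|_E^2 .$$
Let $\Omega_1\ge\Omega_2\ge\cdots$ be the eigenvalues of $\beta\Theta V$. They are the frequencies of the chiral boson theory [1] with interaction matrix $V$.

Let $\omega>0$; negative frequencies follow from the symmetry $(\omega,\beta)\to(-\omega,-\beta)$. Define a symmetric matrix $Z(\omega)$ by
$$a^TZ(\omega)a=\min_{\mu_\partial=a}B_\omega(\mu,\mu).$$
A nonzero $\mu$ is a wave exactly when it is this minimizer and $Z(\omega)\mu_\partial=0$.

The ordered eigenvalues $z_1\le z_2\le\cdots$ of $V^{1/2}ZV^{1/2}$ are continuous and strictly increasing in $\omega$. By (5.1), (5.2) and the min-max principle,
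$$
\frac{\omega}{1+\omega/\Delta}-\Omega_i\le z_i(\omega)\le\frac{\omega}{1-\omega/\Delta}-\Omega_i.\tag{5.3}
$$
So $z_i$ has at most one zero $\omega_i$ in $(0,\Delta)$. It has none if $\Omega_i<0$, and it has one if $0<\Omega_i<\Delta/2$.

It remains to bound $V$ for small $\beta$. Put $\Lambda=\ln(2e^{-\gamma}/|\beta|)$, where $\gamma$ is Euler's constant. Fix a smooth function $\varphi$ with compact support in $S$ and unit integral. Each boundary value of $\mu$ differs from $\int\varphi\mu$ by at most $C\|\mu'\|_{L^2}$. For a unit vector $N$,
$$
\left|\langle\varphi N,\mu\rangle\right|^2\le\langle\varphi N,W\varphi N\rangle\,\langle\mu,W^{-1}\mu\rangle\le C\Lambda\|\mu\|_E^2 .
$$
Therefore
$$
|\mu_\partial|^2\le C\Lambda\|\mu\|_E^2,\tag{5.4}
$$
which gives $V=O(\Lambda)$ and $\Omega_i=O(|\beta|\Lambda)$. With Sylvester's law of inertia we conclude

**Proposition IV.** *For every $\beta\ne0$, the frequencies in $0<|\omega|<\Delta$, counted with multiplicity, correspond one-to-one to a subfamily of the $\Omega_i$. This subfamily includes all those with $|\Omega_i|<\Delta/2$. Corresponding frequencies have the same sign, and*
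$$
\left|\omega_i^{-1}-\Omega_i^{-1}\right|\le\Delta^{-1}.\tag{5.5}
$$
*For small $|\beta|$ the bar has exactly $2m$ such waves. The half-plane has exactly $m$, and the signs of their phase velocities are those of the eigenvalues of $K$.*

We finally identify these waves on the half-plane. Let $\rho$ be a steady state with electrochemical potential $\bar\mu$, and put $N=\int\rho\,dx$. Both $\bar\mu'$ and $\bar\mu''=G\rho$ are square integrable, so $\bar\mu'(\infty)=0$ and $\bar\mu'(0)=-GN$. Integration by parts gives
$$
E_0(\phi,W\rho)-N^T\phi(0)=\left\langle\phi',G^{-1}[(W\rho)'-\bar\mu']\right\rangle+\beta^2\langle\phi,G^{-1}W\rho\rangle .
$$
Since $\hat n$ is bounded, Plancherel's theorem yields
$$
\|(W\rho)'-\bar\mu'\|^2+\beta^2\|W\rho\|^2\le C\beta^2+C\int\left[\Big(1-\frac{|k|}{\sqrt{k^2+\beta^2}}\Big)^2+\frac{\beta^2}{k^2+\beta^2}\right]dk\le C|\beta| .
$$
Define $\mu_N$ by $E_0(\phi,\mu_N)=N^T\phi(0)$ for all $\phi$, so that $\mu_N(0)=VN$. The last two formulas give
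$$
\|W\rho-\mu_N\|_E\le C|\beta|^{1/2}.\tag{5.6}
$$

For any density, $\|W\rho\|_E^2\ge\langle\rho,U\rho\rangle$. If $N=0$, letting $\beta\to0$ in (5.6) forces $\rho=0$. By Proposition II, there is thus exactly one steady state $\rho^N$ for each $N$.

Define the matrix $\bar V$ by $\bar\mu(0)=\bar VN$. It is given by quadratures of the states in Proposition II. Evaluate (5.6) at $x=0$ by means of (5.4), and use
$$|K_0(z)+\ln(ze^\gamma/2)|\le C\sqrt z,\qquad \int_0^\infty\sqrt x\,|n|\,dx<\infty .$$
The result is
$$
V=\bar V+\xi\Lambda\,qq^T+O\big(\sqrt{|\beta|\Lambda}\big).\tag{5.7}
$$

Now let $\mu$ be a wave, and put $N=(\beta/\omega)\mathcal K^{-1}\mu(0)$. By (5.1), $E_\omega(\phi,\mu)=N^T\phi(0)$. Hence $N\ne0$, and we normalize $|N|=1$. Equations (5.2) and (5.4) give $\|\mu\|_E\le C\Lambda^{1/2}$, and then
$$\|\mu-\mu_N\|_E\le C|\omega|\Lambda^{1/2}\le C|\beta|\Lambda^{3/2}.$$
With (5.6), the density of the wave differs from $\rho^N$ by $O(|\beta|^{1/2})$ in $L^2$.

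If $\nu\ne0$, decompose $\mathbb R^m=\mathbb R\,\mathcal K^{-1}q\oplus q^\perp$. By (5.7), $\mathcal K^{-1}V$ then has one large diagonal entry, $\nu\xi\Lambda/2\pi+O(1)$, and all its other entries converge. One eigenvalue follows the large entry. The rest converge to the eigenvalues of the $q^\perp$ block.

By (5.5), $\omega_i/\beta-\Omega_i/\beta=O(|\beta|\Lambda^2)$, so the phase velocities have the same behavior. For a bounded velocity, the relation $(\omega/\beta)\mathcal KN=VN+o(1)$ and (5.7) give $q^TN=O(1/\Lambda)$. This proves

**Proposition V.** *On the half-plane, as $\beta\to0$, the density of each normalized wave lies within $O(|\beta|^{1/2})$ in $L^2$ of a steady state $\rho^N$ with $|N|=1$. If $\nu\ne0$, one branch has*
$$\omega=\frac{\nu\xi}{2\pi}\,\beta\ln\frac1{|\beta|}+O(\beta).$$
*The other $m-1$ branches become neutral, $q^TN\to0$. Their phase velocities tend to the roots $v$ of $\det\big[(\bar V-v\mathcal K)|_{q^\perp}\big]=0$, where the restriction is that of a quadratic form.*

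The first branch is the edge magnetoplasmon of Volkov and Mikhailov [8]. The others are the neutral branches of the edge picture. For generic couplings their limiting profiles are combinations of $\psi_1,\dots,\psi_{m-1}$, and so have the power-law tails (4.13).

## APPENDIX: THEOREMS OF THE LAPLACE TRANSFORMATION

Theorems I [16] and II [17] are classical. Theorem III is a contour rotation, and we include its proof.

**Theorem I** (Paley-Wiener, Hilbert). *The transforms of $L^2(0,\infty)$ form a closed subspace $\mathcal H$ of $L^2(i\mathbb R)$, and they extend analytically to $\operatorname{Re}s>0$. The orthogonal complement of $\mathcal H$ is $\{v(-s):v\in\mathcal H\}$, and the projection onto $\mathcal H$ is*
$$(\Pi v)(s)=\frac1{2\pi}\int_{-\infty}^\infty\frac{v(ik)}{s-ik}\,dk .$$
*Multiplication by a bounded analytic function on $\operatorname{Re}s>0$ preserves $\mathcal H$. The rational elements are dense in $\mathcal H$. Every $v\in\mathcal H$ satisfies*
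$$\int_0^\infty|v(s)|^2ds\le\frac12\int_{-\infty}^\infty|v(ik)|^2dk .$$

**Theorem II** (Laguerre). *Let $v\not\equiv0$ be real, continuous and bounded on $(0,\infty)$. The number of zeros of $\int_0^\infty v(s)e^{-sx}ds$ in $x>0$, counted with multiplicity, is at most the number of sign changes of $v$.*

**Theorem III.** *Let $a_\pm$ be rational functions that are bounded in the quadrants $\operatorname{Re}s\ge0$, $\pm\operatorname{Im}s\ge0$ and vanish at $\kappa_1,\dots,\kappa_r$. Put $a(k)=a_\pm(ik)$ for $\pm k>0$. Then, for $v\in\mathcal R+\mathcal H$ and almost every $x>0$,*
$$
\frac1{2\pi}\int_{-\infty}^\infty a(k)\,v(ik)\,e^{-ikx}dk=\frac1{2\pi i}\int_0^\infty[a_+(s)-a_-(s)]\,v(s)\,e^{-sx}ds ,
$$
*where the left side is an $L^2$ Fourier transform. If $v$ is integrable on the imaginary axis, the identity holds for every $x>0$.*

*Proof.* If $v$ is rational, then $a_\pm v$ is analytic in its closed quadrant and is $O(1/|s|)$ there. By Cauchy's theorem and Jordan's lemma, each half of the imaginary axis can be rotated onto the positive real axis. This gives the identity.

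In general, approximate the component of $v$ in $\mathcal H$ by rational functions. The left side converges in $L^2$. The right side converges for each $x>0$, by the inequality in Theorem I. If $v$ is integrable, both sides are continuous in $x>0$. ∎
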